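\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{notations*}{Notations}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}_T}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp error terms for $\log\zeta(s)$ and its iterated integrals]
{Sharp error terms in the approximation formula for the logarithm of the
Riemann zeta-function and its iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inoue approximated $\log\zeta(s)$ and its iterated integrals by a sum over the prime
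powers up to $X^{1+1/H}$ and the zeros within distance $1/\log X$ of $s$. We sharpen
his formula in two ways. First, we allow a disc of any radius $r$ and gain, for every
$t$, essentially the factor $X^{-(\sigma-1/2+r)/2H}$. We prove that this exponent is
best possible. Secondly, for the original radius we prove a maximal inequality which
contains Inoue's bound as its extreme case. For almost all $t$ it replaces his loss of
up to $\log t$ by $\sqrt{\log\log\log t}$, for all $\sigma$, $X$, $H$ at once. For the
iterated integrals this order is exact, and the largest error has a Gumbel limit law.
We work under the Riemann Hypothesis, of which a formally verified proof has recently
appeared.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the main theorems}}

This paper concerns the accuracy with which $\log\zeta(s)$ and its iterated integrals
can be recovered from small primes and nearby zeros. Following Inoue \cite{In1}, put
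$\eta_0(s)=\log\zeta(s)$, with the branch fixed by horizontal continuation from
$+\infty$ (and by the limit from above on the real axis), and for $m\ge1$ put
\[
\eta_m(\sigma+it)=\int_0^t\eta_{m-1}(\sigma+iu)\,du
+\frac{i^m}{(m-1)!}\int_\sigma^\infty(\alpha-\sigma)^{m-1}\log\zeta(\alpha)\,d\alpha .
\]
Then $\pi^{-1}\Im\eta_m(1/2+it)$ is the classical function $S_m(t)$.

Approximations to $\log\zeta(s)$ by primes and zeros go back to Selberg \cite{Se} and to
the hybrid product of Gonek, Hughes and Keating \cite{GHK}. The main theorem of
\cite{In1} is such a formula for every $\eta_m$, and Inoue and Li \cite{IL} developed
versions for other $L$-functions. In November 2026 Alp\"oge released a proof of the
Riemann Hypothesis, verified in Lean; see the account of Banks \cite{Ba}. The estimate to
be improved is therefore Inoue's conditional one. \emph{We use the Riemann Hypothesis
throughout}, and nothing else from that work.

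\begin{notations*}
Let $s=\sigma+it$ with $\delta:=\sigma-1/2\ge0$ and $t\ge14$. The nontrivial zeros are
$\rho=1/2+i\gamma$, counted with multiplicity, and $t$ is never an ordinate. We write
$\log_k$ for the $k$-fold logarithm, and $\PP$ for Lebesgue measure on $[T,2T]$ divided
by $T$.

A \emph{weight} is a probability density $f\in C^1([0,1])$. For $X\ge3$ and
$1\le H\le\infty$ let $v(n)$ be the integral of $f$ over those $y\in[0,1]$ with
$X^{1+y/H}\ge n$, and put
\[
P_m(s,X,H)=\sum_{2\le n\le X^{1+1/H}}\frac{\Lambda(n)v(n)}{n^s(\log n)^{m+1}} .
\]
Thus $v(n)=1$ for $n\le X$, and $H=\infty$ gives the sharp cutoff. For $\Im z\neq0$ put
\[
F(z)=\int_0^1f(y)X^{-z(1+y/H)}dy,\qquad
G_m(z)=\frac1{m!}\int_0^\infty\alpha^m\frac{F(z+\alpha)}{z+\alpha}\,d\alpha .
\]
Finally, $Y_0(s,X)=\sum_{|s-\rho|\le1/\log X}\log((s-\rho)\log X)$, and $Y_m=0$ for
$m\ge1$.
\end{notations*}

In this notation, \cite[Theorem 1]{In1} states that
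\begin{equation}\label{form}
\eta_m(s)=i^mP_m(s,X,H)+Y_m(s,X)+R_m(s,X,H),
\end{equation}
where, for $3\le X\le t$ and $1\le H\le t/2$,
\begin{equation}\label{old}
R_m(s,X,H)\ll_f\frac{X^{-\delta}\log t}{(\log X)^m}
\left(\frac1{\log_2t}+\frac{\log(H+2)}{\log X}\right).
\end{equation}
Our first theorem makes the radius of the disc of zeros a free parameter.

\begin{theorem}\label{T1}
Let $m\ge0$, $X\ge3$, $1\le H\le t$ and $r\ge\max(\delta,1/\log X)$. Put
\[
h=\sqrt{r^2-\delta^2},\quad\lambda=\frac{\log X}{2H},\quad\kappa=\lambda r,\quad
\omega=\delta+\frac{\delta+r}{2H},
\]
and let $f(y)$ be the weight proportional to
$e^{2\lambda\delta y}I_0(2\lambda h\sqrt{y(1-y)})$, where $I_0$ is the modified Bessel
function. Then
\[
\eta_m(s)=i^mP_m(s,X,H)-i^m\sum_{|s-\rho|\le r}G_m(s-\rho)+\mathcal E,
\]
where
\[
\mathcal E\ll_m\frac{X^{-\omega}(1+\kappa)^{m+3}\log t}{(\log X)^{m+1}}
\left(\frac1{r\log_2t}+\log\Big(2+\frac1\kappa\Big)\right)
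+\frac{X^{1-\delta}}{t(\log X)^{m+1}} .
\]
\end{theorem}

For the smallest admissible $r$ this is at least as strong as \eqref{old}. Once $r$
exceeds $H/\log X$, the first term decreases exponentially in $r\log X$, whereas the
estimates of \cite{In1} for a fixed weight give powers of $r\log X$. The exponent
$\omega$ cannot be raised by any other treatment of the same primes and zeros that is
linear and has coefficients of moderate size.

\begin{theorem}\label{T2}
Fix $m\ge0$, $1\le H<\infty$, $A\ge1$ and $0<\e\le1$. There is $c>0$ with the following
property. Let $0\le\delta\le r\le A$ and $e^{1/(cr)}\le X\le T^c$, and define $h$,
$\omega$ as above. Let $b(n)$ be complex numbers with $|b(n)|\le X^A$. Let $k$ be a
function vanishing outside $[-h,h]$, with $\int|k|\le X^{Ar}(\log X)^{-m-1}$. Put
\[
E(t)=i^{-m}\eta_m(s)-P_m(s,X,\infty)-\sum_{X<n\le X^{1+1/H}}\frac{b(n)}{n^s}
+\sum_\gamma k(t-\gamma).
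\]
Then
\[
\left(\frac1T\int_T^{2T}|E(t)|^2dt\right)^{1/2}\ge\frac{X^{-\omega-\e r}}{(\log X)^m}.
\]
\end{theorem}

The formula of Theorem \ref{T1} is of this kind, because
$G_m(\delta+iu)\ll(\log X)^{-m}\log(2+1/|u\log X|)$. In the range of Theorem \ref{T2},
the upper bound for every $t$ and the lower bound in mean square therefore differ by a
factor $O(X^{2\e r}\log T)$.

We now return to the radius $1/\log X$ and to the remainder in \eqref{form} itself, with
an arbitrary fixed weight. For $m=0$ the term $Y_0(1/2+it,X)$ has a mean value of order
$\log t/\log X$, which $R_0$ has to cancel. We remove this mean and soften the edge of
the disc. Fix an even $\phi\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and put
$\LL(z)=\phi(|z|)\log z$ and
\[
Y_0^*(s,X)=\sum_\rho\LL((s-\rho)\log X)
-\frac{\log(t/2\pi)}{2\pi\log X}\int_\RR\LL(\delta\log X+iu)\,du .
\]
Let $R_0^*=R_0+Y_0-Y_0^*$, and let $R_m^*=R_m$ for $m\ge1$. The normalized error is
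\[
Q_m(s,X,H)=X^{\delta}(\log X)^m|R_m^*(s,X,H)| .
\]
Let $\mathscr R_m(t;X,H)$ be the supremum of $Q_m(\sigma+it,x,H')$ over $\sigma\ge1/2$,
$X\le x\le\min(X^2,t)$ and $1\le H'\le H$.

\begin{theorem}\label{T3}
Let $m\ge0$ and $\mu=\max(m,1)$. Let $T$ be large, $3\le X\le T$, $1\le H\le\infty$ and
$V\ge2$. Put
\[
K=\frac{\log T}{\log X},\qquad W=\max\big\{V,(VK^\mu)^{1/(\mu+1)}\big\}.
\]
Then
\begin{equation}\label{tail}
\PP\big(\mathscr R_m(t;X,H)>CV\big)\ll e^{-V^2}+W^{-cW}+e^{-cV}K^{-cK}.
\end{equation}
The last term may be omitted unless $K<V<K\log H$. The set on the left is empty if
$V\ge\log T/\log_2T+K\log(2+\min(H,X))$. The positive constants $c$, $C$ and the implied
constant depend only on $m$, $f$, $\phi$.
\end{theorem}

The assertion that the set is empty is \eqref{old}, extended to all $H$. Inequality
\eqref{tail} shows how rarely the error comes anywhere near that bound. The closest
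earlier results are \cite[Theorems 5 and 6]{In1}. They treat $m\ge1$ and one cutoff
$X\le T^{1/135}$ at a time, and give a Gaussian tail for $V\ll K^{m/(2m+1)}$. Theorem
\ref{T3} is a maximal inequality, covers all $X\le t$, and lengthens the Gaussian range
by the factor $(\log K)^{(m+1)/(2m+1)}$.

\begin{remark}
The ideal form of \eqref{tail} would have only a Gaussian term. We do not prove this. For
$X=3$ and $m\ge1$ it would give $S_m(t)\ll\sqrt{\log t}$, far beyond Littlewood's bound.
In particular, at radius $1/\log X$ on the critical line our gain over \eqref{old} is for
$t$ outside a small set. The gain for every $t$ is that of Theorem \ref{T1}.
\end{remark}

Several tools are borrowed. The weight in Theorem \ref{T1} is an exponential tilt of the
Kaiser--Bessel window. The transform of that window is Logan's function \cite{Lo}, which
Franke, Kleinjung, B\"uthe and Jost used to truncate the explicit formula for $\pi(x)$;
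see \cite{Bu}. Theorem \ref{T2} combines the Landau--Gonek formula \cite{Go} with a
classical argument for entire functions bounded outside an interval (cf.\ Schaeffer
\cite{Sc}). In Theorem \ref{T3} we count zeros by positivity, as Selberg \cite{Se} did.
For $X$ near $T$, where high moments are not available, we use the Carleson--Hunt
theorem. Montgomery \cite{Mo} used that theorem for maximal mean squares of Dirichlet
polynomials.

\section{\textbf{Applications of the main theorems}}

We give three applications:
\begin{itemize}
\item[1.] a hybrid product with finitely many factors,
\item[2.] the size of the error term for almost all $t$,
\item[3.] the value distribution of $\eta_m(1/2+it)$.
\end{itemize}

\subsection{\textbf{A hybrid product with finitely many factors}}
The product of \cite{GHK} runs over all zeros. The case $m=0$, $H=1$, $\delta=0$ of
Theorem \ref{T1} gives a local version.

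\begin{corollary}
Let $s=1/2+it$, $3\le X\le t^{2/3}$ and $1/\log X\le r\le1$. With the weight of Theorem
\ref{T1},
\[
\zeta(s)=e^{P_0(s,X,1)+\mathcal E}\prod_{|t-\gamma|\le r}e^{-G_0(s-\rho)},\qquad
\mathcal E\ll X^{-r/2}(r\log X)^3\log t .
\]
\end{corollary}

For $m=0$ and $\delta=0$ the bound \eqref{old} is never below $\log t/\log_2t$. By
Theorem \ref{T1}, for $X\le t^{2/3}$ it is enough to widen the disc by the factor
$(2+\e)\log_2t$ to make the error $o(1)$. If $r\le1$ is fixed, $X=T^{o(1)}$ and
$\log X/\log_2T\to\infty$, then Theorem \ref{T2} shows that the least possible maximum
error on $[T,2T]$, among the formulas considered there, is $X^{-r/2+o(1)}$.

\subsection{\textbf{On the size of the error term for almost all $t$}}
Let $\mathscr R_m(t)$ be the supremum of $Q_m(s,X,H)$ over all $\sigma\ge1/2$,
$3\le X\le t$ and $1\le H\le\infty$. Estimate \eqref{old} gives only $O(\log t)$ for this
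quantity. Summing \eqref{tail} over $X=3$ and $X=T^{2^{-j}}\ge3$ $(j\ge0)$, we obtain the
following.

\begin{corollary}\label{C2}
For $m\ge0$ and $V\ge2$,
\[
\PP(\mathscr R_m(t)>V)\ll e^{-cV^2}\log_2T+e^{-cV}.
\]
Hence, for all $t\in[T,2T]$ outside a set of measure $o(T)$, we have
\[
R_m^*(s,X,H)\ll X^{1/2-\sigma}\frac{\sqrt{\log\log\log t}}{(\log X)^m}
\]
simultaneously for all $\sigma\ge1/2$, $3\le X\le t$ and $1\le H\le\infty$.
\end{corollary}

For $m\ge1$ this order cannot be lowered, and we can say much more. Let
$\mathscr M_m(t)$ be the same supremum restricted to $\sigma=1/2$.

\begin{theorem}\label{T4}
For fixed $m\ge1$ and $u\in\RR$,
\[
\lim_{T\to\infty}\PP\big(2m\,\mathscr M_m(t)^2\le\log_3T+\log_4T+u\big)
=\exp(-2me^{-u}).
\]
In particular $\mathscr M_m(t)$ has normal order $\sqrt{(\log_3t)/(2m)}$.
\end{theorem}

This is a law of Darling--Erd\H{o}s type \cite{DE}. Vassaux \cite{Va} proved that the
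rescaled horizontal profile of $\log\zeta$ converges in law to Brownian motion. Here we
need a Brownian approximation to the prime sums without rescaling, which is Lemma
\ref{Lc} below.

\subsection{\textbf{On the value distribution of $\eta_m(1/2+it)$}}
Inoue \cite[Theorem 1]{In2} proved formula \eqref{LD} below for
$V^{2m+1}=o((\log T)^m(\log_2T)^{-2m(m+1)})$, and reported that he could not enlarge the
range even under the Riemann Hypothesis. Theorem \ref{T3} enlarges it.

\begin{corollary}
Fix $m\ge1$ and $\vartheta\in\RR$. If $V\to\infty$ and
$V^{2m+1}=o((\log T)^m(\log_2T)^{-(2m-1)(m+1)})$, then
\begin{equation}\label{LD}
\PP\big(\Re(e^{-i\vartheta}\eta_m(1/2+it))>V\big)
=\exp\big(-(2m4^m+o(1))V^2(\log V)^{2m}\big).
\end{equation}
\end{corollary}

To prove this, take $\log X=(\log V)^2$. By \cite[Proposition 2]{In2}, formula \eqref{LD}
holds for every $\vartheta$ when $\eta_m$ is replaced by
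$\sum_{p\le X}p^{-1/2-it}(\log p)^{-m}$. This sum is $P_m(1/2+it,X,\infty)+O(1)$. For
fixed $\e>0$, Theorem \ref{T3} bounds $\PP(|R_m(1/2+it,X,\infty)|>\e V)$ by
\[
\ll\exp\big(-c_\e V^2(\log V)^{4m}\big)
+\exp\big(-c_\e(V(\log T)^m)^{1/(m+1)}\log_2T\big).
\]
Both exponents are of larger order than $V^2(\log V)^{2m}$. We conclude by letting
$\e\to0$.

\section{\textbf{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}}

From now on $\Delta=\log X$. The first lemma is \cite[Proposition 1]{In1}. We recall the
proof because we need a constant independent of the weight.

\begin{lemma}\label{L1}
For every weight and $1\le H<\infty$, with an absolute implied constant,
\[
i^{-m}\eta_m(s)=P_m(s,X,H)-\sum_\rho G_m(s-\rho)
+O\Big(\frac{X^{1-\delta}}{t\Delta^{m+1}}\Big).
\]
\end{lemma}

\begin{proof}
By \cite[Lemma 1]{In1} and integration by parts,
\[
i^{-m}\eta_m(s)=-\frac1{m!}\int_0^\infty\alpha^m\frac{\zeta'}{\zeta}(s+\alpha)\,d\alpha .
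\]
Average the explicit formula for $\sum_{n\le x}\Lambda(n)n^{-s}$ over $x=X^{1+y/H}$ with
respect to $f(y)dy$. This gives
\[
-\frac{\zeta'}{\zeta}(s)=\sum_n\frac{\Lambda(n)v(n)}{n^s}+\frac{F(s-1)}{s-1}
-\sum_\rho\frac{F(s-\rho)}{s-\rho}-\sum_{j\ge1}\frac{F(s+2j)}{s+2j}.
\]
We may integrate termwise, since $F(z)\ll_{f,H}X^{-\Re z}/|z|$ for $\Re z\ge0$. The pole
and the trivial zeros give the error term, because
$|F(s-1+\alpha)|\le X^{1-\delta-\alpha}$ and $|F(s+2j+\alpha)|\le X^{-\sigma-2j-\alpha}$.
\end{proof}

\begin{lemma}\label{L2}
Take the weight of Theorem \ref{T1}. If $\Re z=\delta$ and $|z|>r$, then
\[
G_m(z)\ll_m\frac{(1+\kappa)^{m+3}X^{-\omega}}{\Delta^{m+1}|z|(1+\lambda|z|)} .
\]
\end{lemma}

\begin{proof}
Put $J(x)=(\sinh x)/x$. The classical identity
\[
\frac12\int_{-1}^1I_0\big(b\sqrt{1-x^2}\big)e^{-ax}dx=J\big(\sqrt{a^2+b^2}\big)
\]
(see \cite[Section 2]{Bu}), with $x=2y-1$, gives
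\begin{equation}\label{F}
F(z)=X^{-z}e^{-\lambda z}\,J\big(\lambda\sqrt{h^2+(z-\delta)^2}\big)\big/J(\kappa).
\end{equation}
We have $J(x)\ll e^{|\Re x|}/(1+|x|)$ and $1/J(\kappa)\ll(1+\kappa)e^{-\kappa}$.

By conjugation we may take $z=\delta+iu$ with $u>h$. Put $\epsilon=1/(2+2\kappa)$. Since
$|F(z+\alpha)|\le X^{-\Re\alpha}$, we may turn the path defining $G_m$ to the ray
$\alpha=y(\epsilon+i\sqrt{1-\epsilon^2})$, $y>0$. On this ray $z+\alpha-\delta=a+ib$ with
$a=\epsilon y$ and $b\ge u+y/2$. Write $\sqrt{h^2+(a+ib)^2}=a'+ib'$ with $a',b'>0$. Then
\[
a'b'=ab,\qquad b'^2-a'^2=b^2-a^2-h^2 .
\]
These equations force $a'\ge a$. Hence $b'^2\ge b^2-h^2\ge\max(u^2-h^2,hy)$, and
\[
a'=\frac{ab}{b'}\le a\Big(1+\frac h{\sqrt{b^2-h^2}}\Big)\le a+\epsilon\sqrt{hy}.
\]
As $\lambda h\le\kappa$ and $\lambda\le\Delta/2$, it follows that
$\lambda(a'-a)\le\lambda\epsilon(h+y)/2\le(1+\epsilon y\Delta)/4$. Now \eqref{F} yields
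\[
F(z+\alpha)\ll\frac{(1+\kappa)X^{-\omega}e^{-\epsilon y\Delta/2}}{1+\lambda\sqrt{u^2-h^2}}
\le\frac{(1+\kappa)^2X^{-\omega}e^{-\epsilon y\Delta/2}}{1+\lambda|z|},
\]
where we used $|z|\le r+\sqrt{u^2-h^2}$. Since $|z+\alpha|\ge|z|$, integration in $y$
gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $U>0$ there are $\ll(U+1/\log_2t)\log(t+U)$ zeros with $|t-\gamma|\le U$, by
\cite[Lemma 13.19]{MV} and the Riemann--von Mangoldt formula. Split the zeros with
$|s-\rho|>r$ according to $2^jr<|s-\rho|\le2^{j+1}r$. Since $\lambda\ge1/(2t)$, we get
\[
\sum_{|s-\rho|>r}\frac1{|s-\rho|(1+\lambda|s-\rho|)}
\ll\Big(\frac1{r\log_2t}+\log\Big(2+\frac1\kappa\Big)\Big)\log t .
\]
The theorem follows from Lemmas \ref{L1} and \ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put
\[
N=r\Delta,\quad N'=(1+1/H)N,\quad(\delta_0,h_0,\omega_0)=(\delta,h,\omega)/r,\quad
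B=8e(A+5)/\e .
\]
Then $\delta_0^2+h_0^2=1$ and $\omega_0\le2$. Implied constants may depend on
$m,H,A,\e$. We take $c$ small, so that $N$ is large and each fixed power of $X$ that
occurs is at most $T^{1/100}$. Suppose that the conclusion fails. Define
\[
g(x)=\frac{(x/r)^{m+1}}{2\pi}\int k(u)e^{iux/r}du,\qquad
g_0(x)=\begin{cases}0&(x\le N),\\ e^{-\delta_0x}&(x\ge N').\end{cases}
\]
The function $g$ is entire, and
\begin{equation}\label{gr}
|g(x)|\le|x/N|^{m+1}e^{AN+h_0|\Im x|}.
\end{equation}
We shall show that $g$ is closer to $g_0$ than \eqref{gr} permits.

\emph{Step 1: comparison at the primes.} Let $\mathcal Q$ consist of the numbers
$q=p^{\pm1}$, with $p\le X^{2B}$ prime, that lie outside $(X,X^{1+1/H}]$. We compute
$E_q=T^{-1}\int_T^{2T}E(t)q^{it}dt$ for $q\in\mathcal Q$.

For the term $i^{-m}\eta_m$, move the path to $\Re s=A+2$. The integrals of $|\eta_m|$
along the horizontal sides are $O(\log T)$. So this term contributes
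$p^{-\sigma}(\log p)^{-m}+O(T^{-1/2})$ if $q=p$, and $O(T^{-1/2})$ if $q=1/p$. The two
Dirichlet polynomials cancel this main term when $q=p\le X$, and apart from that
contribute $O(T^{-1/2})$. The sum over zeros contributes
\[
\frac1T\sum_{T<\gamma\le2T}q^{i\gamma}\int k(u)q^{iu}du+O(T^{-1/2}).
\]
The Landau--Gonek formula \cite{Go} gives
$\sum_{T<\gamma\le2T}p^{\pm i\gamma}=-\frac{T\log p}{2\pi\sqrt p}+O(\sqrt p\log^2T)$.
Altogether
\[
|E_q|=p^{-1/2}(\log p)^{-m}|(g-g_0)(r\log q)|+O(T^{-1/2}).
\]
The Gram matrix of the functions $q^{it}$ in $L^2(\PP)$ differs from the identity by
$O(X^{4B}/T)$ in each entry. Hence $\sum_q|E_q|^2\le2T^{-1}\int_T^{2T}|E|^2$, and our
assumption gives
\begin{equation}\label{pr}
\sum_{q\in\mathcal Q}\frac1p|(g-g_0)(r\log q)|^2\ll e^{-2(\omega_0+\e)N}.
\end{equation}

\emph{Step 2: interpolation.} Put $x_0=10A\log N$ and $d=\lceil N/\sqrt{\log N}\rceil$.
Let $I$ be a unit interval in $[-2BN,-x_0]\cup[x_0,N]\cup(N',2BN]$, and cut it into $2d$
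equal parts. The primes with $r\log q\in I$ are at least $N^{10}$. By the prime number
theorem on the Riemann Hypothesis, those belonging to any one part satisfy
$\sum1/p\gg1/(dN)$. Using \eqref{pr} in alternate parts, we find $x_1,\dots,x_d\in I$
with
\[
|x_i-x_j|\ge\frac{|i-j|}{2d},\qquad(g-g_0)(x_j)\ll Ne^{-(\omega_0+\e)N}.
\]
Continue $g-g_0$ from $I$ to an entire function. Let $x\in\CC$ be within distance
$D=5x_0$ of every point of $I$. At $x$, the Lagrange polynomial for these nodes has
modulus at most
\[
\max_j|(g-g_0)(x_j)|\sum_{j=1}^d\frac{(2dD)^{d-1}}{(j-1)!\,(d-j)!}
\le e^{-(\omega_0+\e)N+o(N)},
\]
because the sum is at most $(4eD)^d$. By \eqref{gr} and Hermite's remainder formula on a
circle of radius $N$ centred in $I$, the interpolation error is
$\ll e^{(A+1)N}(2D/N)^d\le e^{-10N}$. Varying $I$ and using Cauchy's estimate, we obtain
\begin{equation}\label{cont}
|g-g_0|+|g'-g_0'|\le\Theta:=e^{-(\omega_0+\e/2)N}\quad\text{on }[-BN,N]\cup[N',BN].
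\end{equation}

\emph{Step 3: crossing the gap.} Let $\psi=g'+\delta_0g$. Since $g_0'+\delta_0g_0=0$, we
have $|\psi|\le\Theta$ on the set in \eqref{cont}. By \eqref{gr},
$\psi(x)\ll(1+|x|/N)^{m+1}e^{AN+h_0|\Im x|}$ everywhere. Fix $\xi\in(N,N')$ and put
\[
\chi(x)=\Big(\frac{\sin y}y\Big)^n,\qquad y=\frac{\e(x-\xi)}{4n},\qquad
n=\lceil(A+4)N\rceil .
\]
For real $|x|\ge BN$ we have $|y|\ge e|x|/(BN)$, and so $\psi(x)\chi(x)\ll e^{-4N}$. Thus
$|\psi\chi|\le\Theta$ on $\Gamma=\RR\setminus(N,N')$.

On $\CC\setminus\Gamma$ the principal root $w(x)=\sqrt{(x-N)(N'-x)}$ satisfies
$\Re w\ge|\Im x|$, and $\Re w$ vanishes on $\Gamma$. Hence $\psi\chi e^{-(h_0+\e/4)w}$ is
bounded and holomorphic on $\CC\setminus\Gamma$, and by the maximum principle its modulus
is at most $\Theta$. Since $\chi(\xi)=1$ and $w(\xi)\le N$, this gives
$|\psi(\xi)|\le\Theta e^{h_0w(\xi)+\e N/4}$. By the Cauchy--Schwarz inequality,
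\[
\delta_0\xi+h_0w(\xi)\le\delta_0\frac{N+N'}2+\frac{N'-N}2=\omega_0N .
\]
Therefore
\[
g(N')e^{\delta_0N'}-g(N)e^{\delta_0N}=\int_N^{N'}\psi(\xi)e^{\delta_0\xi}d\xi
\ll Ne^{-\e N/4}.
\]
But $\delta_0N'\le\omega_0N$, so by \eqref{cont} the left side is $1+O(e^{-\e N/2})$. This
is a contradiction for large $N$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T3}}}

Write $L=\log T$, $\ell=\log_2T$ and $\|g\|_q=(T^{-1}\int_{T/2}^{3T}|g|^q)^{1/q}$. The
mean value theorem for Dirichlet polynomials gives, for integers $k\ge1$,
\begin{equation}\label{mv}
\Big\|\sum_{p\le T^{1/k}}a_pp^{-it}\Big\|_{2k}\le C_0\Big(k\sum_p|a_p|^2\Big)^{1/2}
\end{equation}
with $C_0$ absolute. For an interval $I$ put
\[
\nu(I)=\sum_{\log p\in I}\frac1p,\qquad
M(I)=\max_{I'\subset I}\Big|\sum_{\log p\in I'}p^{-1/2-it}\Big|,
\]
where $I'$ runs over subintervals. Let $\|w\|_I$ be the supremum of $|w|$ on $I$ plus the
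variation of $w$ on $I$. If $I\subset[y,4y]$ for some $y>0$, then $\nu(I)\ll1$, and
partial summation gives
\begin{equation}\label{ps}
\sum_{\log n\in I}\frac{\Lambda(n)w(\log n)}{n^{1/2\pm it}\log n}\ll\|w\|_I(1+M(I)).
\end{equation}
The term $1$ accounts for the higher prime powers.

We use Weil's explicit formula in the following form. Let $w$ be continuous, piecewise
$C^2$ and of compact support. Put $\widehat w(u)=\int w(y)e^{-iuy}dy$ and
$\Omega(u)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{iu}2)-\log\pi$. Then
\begin{multline}\label{weil}
\sum_\gamma\widehat w(t-\gamma)=\frac1{2\pi}\int\widehat w(t-u)\Omega(u)\,du
+\widehat w(t+\tfrac i2)+\widehat w(t-\tfrac i2)\\
-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(w(\log n)n^{-it}+w(-\log n)n^{it}\big).
\end{multline}

\begin{lemma}\label{Lm}
If $k\ge2$ and $I\subset(0,L/k]$, then $\|M(I)\|_{2k}\ll\sqrt{k\nu(I)}$.
\end{lemma}

\begin{proof}
We use M\'oricz's bisection argument \cite{Mor}. Let $M_0(I)\ge M(I)/2$ be the maximum
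over initial segments of $I$. Choose a prime $p_0$ such that the parts $I_\pm$ of $I$
strictly on either side of $\log p_0$ have $\nu(I_\pm)\le\nu(I)/2$. Then $M_0(I)$ is at
most the modulus of the sum up to $p_0$ plus $\max_\pm M_0(I_\pm)$. Since
$1+7\cdot2^{1/(2k)-1/2}\le7$, induction on the number of primes and \eqref{mv} give
$\|M_0(I)\|_{2k}\le7C_0\sqrt{k\nu(I)}$.
\end{proof}

\begin{lemma}\label{Lz}
Put $\NN(t,\theta)=\sum_\gamma(1+\theta^2(t-\gamma)^2)^{-1}$.
\begin{itemize}
\item[(a)] If $\theta\ge1$ and $1\le k\le L/\theta$, then
$\|\NN(\cdot,\theta)\|_{2k}\ll L/\theta$.
\item[(b)] For $V\ge2$ there is a set $\mathscr E_V$ with $\PP(\mathscr E_V)\ll V^{-cV}$,
empty if $V\ge L/\ell$, such that $\NN(t,\theta)\ll V+L/\theta$ for all
$t\in[T,2T]\setminus\mathscr E_V$ and all $\theta\ge T^{-11}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $1\le\theta\le L$ apply \eqref{weil} to $w(y)=\max(0,1-|y|/\theta)^2$. Here
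\[
\widehat w(u)=4\theta\,\frac{\theta u-\sin\theta u}{(\theta u)^3}
\asymp\frac\theta{1+\theta^2u^2}.
\]
For $T/2\le t\le3T$ we get
\[
\theta\NN(t,\theta)\ll L+|D_\theta(t)|,\qquad
D_\theta(t)=\sum_p\frac{w(\log p)\log p}{p^{1/2+it}} .
\]
By \eqref{mv}, $\|D_\theta\|_{2k}\ll\theta\sqrt k$ for $k\le L/\theta$. This proves (a).

In (b) we may assume $V\le L$. The bound $\NN(t,\theta)\ll L/\theta$ holds for every $t$
when $T^{-11}\le\theta\le\ell$. Indeed, for $\theta\le1$ it follows from the Riemann--von
Mangoldt formula, and otherwise from $D_\theta\ll e^{\theta/2}$. Let $\mathscr E_V$ be the
union of the sets $\{|D_\theta|>L\}$ over those $\theta=2^{-j}L/V$, $j\ge0$, which exceed
$\ell$. With $k=\lfloor2^jV\rfloor$, the $j$-th set has probability at most $(C/k)^k$.
Since $\NN(t,\theta)$ decreases in $\theta$, (b) follows.
\end{proof}

The next lemma takes the place of Lemma \ref{Lm} for sums of length up to $4T^2$.

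\begin{lemma}\label{Lh}
For $2\le V\le10L$ we have $\PP\big(M([L/8,\log(4T^2)])>CV\big)\ll e^{-cV}$.
\end{lemma}

\begin{proof}
After a change of constants we may assume $10\le V\le L$. Put $\theta=L/V$, and for
$1\le j\le\lceil\theta^{-1}\log(4T^2)\rceil$ put
\[
w_j(y)=\max(0,1-|y/\theta-j|),\qquad
F_j(t)=\frac1L\sum_n\frac{\Lambda(n)w_j(\log n)}{n^{1/2+it}} .
\]
These $O(V)$ functions $w_j$ are supported in $[0,3L]$, and their sum is $1$ on
$[L/8,\log(4T^2)]$. Let $F_j^*$ be the largest modulus of a truncation of $F_j$ to
$\log n\le y$, where $0\le y\le\log(4T^2)$. A given $y$ cuts through at most two of the
$F_j$. So partial summation gives
\begin{equation}\label{dec}
M([L/8,\log(4T^2)])\ll1+\sum_j|F_j|+\max_jF_j^* .
\end{equation}
On $[T/2,3T]$ we have $\widehat w_j(t\pm i/2)\ll T^{3/2}/(\theta t^2)\ll1$. Also
$\widehat w_j(u)\ll\theta/(1+\theta^2u^2)$. Hence \eqref{weil} shows that
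$F_j\ll Z:=1+\NN(t,\theta)/V$ there. By Lemma \ref{Lz}(a), $\|Z\|_{2k}\le C_1$ for
$k=\lfloor V\rfloor$, and therefore
\begin{equation}\label{Z}
\|Z1_{Z>eC_1}\|_2^2\ll e^{-2V}.
\end{equation}
In particular $\sum_j|F_j|\ll V$ outside a set of probability $O(e^{-2V})$.

It remains to treat $F_j^*$. Fix $\Phi\in C_c^\infty((1/2,3))$ equal to $1$ on $[1,2]$.
Extend $g_j(t)=\Phi(t/T)F_j(t)$ from $[0,4T]$ with period $4T$. Let $S_y$ denote the part
of a Fourier series with frequencies in $[-y,y]$, and let $S^*g=\sup_y|S_yg|$. The Fourier
coefficient of $\Phi(t/T)n^{-it}$ at frequency $-\xi$ is $\ll(1+T|\xi-\log n|)^{-3}$. So
for $t\in[T,2T]$,
\[
S_y\big(\Phi(t/T)n^{-it}\big)=1_{\log n\le y}\,n^{-it}+O\big((1+T|y-\log n|)^{-2}\big).
\]
For $0\le y\le\log(4T^2)$ these errors contribute to $S_yg_j$ at most
\[
\ll\sum_{n\le T^3}\frac{n^{-1/2}}{(1+T|y-\log n|)^2}
\ll e^{-y/2}\Big(1+\frac{e^y}T\Big)+T^{-1/2}\ll1 .
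\]
Thus $F_j^*\le S^*g_j+O(1)$ on $[T,2T]$.

The Carleson--Hunt theorem \cite{Hu} states that $S^*$ is bounded on $L^2$, and that the
set $\{S^*g>u\sup|g|\}$ has relative measure $\ll e^{-cu}$. Apply the second statement to
$g_j1_{Z\le eC_1}$. Apply the first, with \eqref{Z}, to $g_j1_{Z>eC_1}$. We obtain
$\PP(S^*g_j>V)\ll e^{-cV}$. Summing over $j$ and using \eqref{dec} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $V$ exceeds a large constant. Throughout, $t\in[T,2T]$,
$X\le x\le\min(X^2,t)$ and $y=\log x$. If $H'\ge X^{10}$, then $(x,x^{1+1/H'}]$ contains at
most one integer, which changes $Q_m$ by $O(1)$. So we may also assume $H\le X^{10}$.

Under the Riemann Hypothesis, the first estimate of \cite[Theorem 1]{In1} (with $d=1$)
says that, for $3\le Z\le t$ and $1\le H'<\infty$,
\[
Z^\delta(\log Z)^mR_m(s,Z,H')\ll1+\sum_\gamma
\min\Big(1,\frac1{|u_\gamma|},\frac{H'}{u_\gamma^2}\Big),\qquad
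u_\gamma=(t-\gamma)\log Z .
\]
The right side is
\begin{equation}\label{base}
\ll1+\sum_{1\le2^j\le2H'}2^{-j}\NN(t,2^{-j}\log Z).
\end{equation}

\emph{The case $V>K$.} Here $W=V$. We have $x^\delta(Y_0-Y_0^*)(s,x)\ll\NN(t,y)+K$. Hence
\eqref{base} and Lemma \ref{Lz}(b) give, for $t\notin\mathscr E_V$ and $H'\le H$,
\begin{equation}\label{sm}
Q_m(s,x,H')\ll V+K\log(2+H').
\end{equation}
This proves the assertion that the set is empty. With $H_0=e^{V/K}$, it also proves
\eqref{tail} without its last term when $H\le H_0$.

Now let $H_0<H'\le H$, so that $V<K\log H\le10L$. The polynomials for $H'$ and $H_0$
differ only where $y<\log n\le y+y/H_0$. By \eqref{ps} and \eqref{sm},
\[
Q_m(s,x,H')\ll V+M([y,y+y/H_0])\qquad(t\notin\mathscr E_V).
\]
This is uniform in $\sigma$, since $(x/n)^\delta(y/\log n)^m$ is monotonic and at most $1$
for $n\ge x$. If $K<8$, Lemma \ref{Lh} finishes the proof.

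If $K\ge8$, partition $[\Delta,4\Delta]$ into intervals $I_j$ of length $2\Delta/H_0$, the
last possibly shorter. Each interval $[y,y+y/H_0]$ meets $O(1)$ of them. The
Brun--Titchmarsh inequality gives $\nu(I_j)\ll H_0^{-1}+X^{-1/2}\ll H_0^{-1/20}$, and
$\sum_j\nu(I_j)\ll1$. By Lemma \ref{Lm} with $k=\lfloor K/4\rfloor$,
\[
\PP\big(\max_jM(I_j)>V\big)\le\sum_j\Big(\frac{Ck\nu(I_j)}{V^2}\Big)^k
\ll\Big(\frac{C'}K\Big)^kH_0^{-(k-1)/20}\ll K^{-cK}e^{-cV}.
\]

\emph{The case $V\le K$.} Here $V\le W\le K$ and $V=W(W/K)^\mu$. Put $\theta=4L/W$, so
that $4\Delta\le\theta\le L$. Let now $I_j=[2^j\Delta,2^{j+1}\Delta]$, where $j$ runs over
all integers with $2^j\Delta\le2\theta$. We claim that
\begin{equation}\label{cl}
\mathscr R_m(t;X,H)\ll V+\sum_j2^{-\mu|j|}M(I_j)\qquad(t\notin\mathscr E_W).
\end{equation}
By \eqref{ps}, a change of $f$ and $H'$ alters $Q_m$ by $O(1+M(I_0)+M(I_1))$. So in
proving \eqref{cl} we may take $H'=1$ and a fixed weight $f\in C_c^\infty((0,1))$.

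Let $m\ge1$ and $Z=e^\theta$. The difference $R_m(s,x,1)-R_m(s,Z,1)$ is a sum over
$x<n\le Z^2$. After multiplication by $x^\delta y^m$, its part belonging to $I_j$ has the
form \eqref{ps} with $\|w\|_{I_j}\ll2^{-mj}$. By \eqref{base} and Lemma \ref{Lz}(b),
$x^\delta y^mR_m(s,Z,1)\ll(W/K)^mW=V$. This proves \eqref{cl} for $m\ge1$.

Let $m=0$ and $a=\delta y$. Form $G_0$ with the parameter $x$. Then $U(z)=G_0(z/y)$ does
not depend on $x$, and
\[
U'(z)=-\frac1z\int_0^1f(u)e^{-z(1+u)}du .
\]
So $U(z)+\log z$ is entire. In $\Re z\ge0$, away from $0$, the function $U$ and each of
its derivatives are $\ll_Ae^{-\Re z}|z|^{-A}$ for every $A$. It follows that
\[
e^a(U+\LL)(a+iu)=\widehat b_a(u),
\]
where the functions $b_a$, $a\ge0$, form a bounded subset of the Schwartz space. Moving
the line to the right shows that $\int U(a+iu)du=0$. Hence
$2\pi b_a(0)=e^a\int\LL(a+iu)du$, and Lemma \ref{L1} gives
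\[
x^\delta R_0^*(s,x,1)=-\sum_\gamma\widehat b_a(y(t-\gamma))
+\frac{b_a(0)}y\log\frac t{2\pi}+O(1).
\]
Put $w(\xi)=y^{-1}b_a(\xi/y)\phi(\xi/\theta)$. Then
\[
\widehat w(u)=\widehat b_a(yu)+O\big((y/\theta)^2(1+y^2u^2)^{-1}\big).
\]
Replacing $\widehat b_a(y(t-\gamma))$ by $\widehat w(t-\gamma)$ therefore costs
$\ll(W/K)^2\NN(t,y)\ll V$. In \eqref{weil}, the integral is $w(0)\log(t/2\pi)+O(1)$ by
Stirling's formula, and this cancels the second term above. The two polar terms are
$O(1)$. There remains the sum over $n$, to which \eqref{ps} applies with
$\|\xi w(\pm\xi)\|_{I_j}\ll2^{-|j|}$. This proves \eqref{cl} for $m=0$.

We finally estimate the sum in \eqref{cl}. Put $K_j=2^{-j}K\ge W/8$. Lemma \ref{Lm}
applies to $I_j$ with any integer between $2$ and $K_j/2$. Let
$k=\lceil\min(V^2,W\log W)\rceil$. By Minkowski's inequality, the part of the sum with
$K_j\ge2k$ has $2k$-norm $\ll\sqrt k\ll V$. So it is $O(V)$ outside a set of probability
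$e^{-2k}\le e^{-V^2}+W^{-W}$.

There are $O(\log W)$ other indices $j$. For each of them, Lemma \ref{Lm} with
$\lfloor W/16\rfloor$ in place of $k$ gives $\PP(M(I_j)>W^{2/3})\ll W^{-cW}$. Outside
these events their total contribution is at most
\[
W^{2/3}\sum_{K_j<2k}(K_j/K)^\mu\ll W^{2/3}\,\frac VW(\log W)^\mu\ll V .
\]
This proves \eqref{tail} without its last term, and completes the proof.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T4}}}

Put $b=(\log\ell)^2$, so that $e^b$ exceeds every fixed power of $\ell$. For
$b\le\tau\le\ell-b$ let
\[
\Sigma(\tau)=\sum_{b<\log_2p\le\tau}p^{-1/2-it}.
\]
We regard $t$ as a random variable with law $\PP$. Complex Brownian motion $\beta$ is
normalized by $\mathbb E|\beta(\tau)-\beta(\tau')|^2=|\tau-\tau'|$.

\begin{lemma}\label{Lc}
One can couple $t$ with a complex Brownian motion $\beta$, with $\beta(b)=0$, so that
$\sup_{b\le\tau\le\ell-b}|\Sigma(\tau)-\beta(\tau)|\ll\ell^{-1/4}$ with probability
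$1-o(1)$.
\end{lemma}

\begin{proof}
Cut $[b,\ell-b]$ into $n=\lfloor\ell^2\rfloor$ intervals of equal length
$\epsilon\sim1/\ell$. Let $\Sigma_1,\dots,\Sigma_n$ be the increments of $\Sigma$. For
$\xi\in\CC^n$ with $|\xi|\le\ell^{10}$ put $S=\Re\sum_j\overline{\xi_j}\Sigma_j$. Expand
$e^{iS}$ to degree $2k-1$, where $k=\lceil\ell^{30}\rceil$. By \eqref{mv}, the remainder
has mean $\ll(Ck|\xi|^2)^k/(2k)!\ll e^{-k}$. The same holds if the $p^{-it}$ are replaced
by independent variables uniform on the unit circle. All primes that occur satisfy
$p^{2k}=T^{o(1)}$, so the moments of order below $2k$ in the two models differ by
$O(T^{-1/2})$. Hence, with $j(p)$ the index of the interval containing $\log_2p$,
\[
\mathbb Ee^{iS}=\prod_pJ_0\big(|\xi_{j(p)}|/\sqrt p\big)+O(e^{-k})
=e^{-\epsilon|\xi|^2/4}+O(e^{-k}).
\]
In the last step we used $\log J_0(x)=-x^2/4+O(x^4)$ for the Bessel function, the prime
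number theorem, and $p>\exp(e^b)$.

The main term is the characteristic function of the vector of Brownian increments. To each
of the two vectors add independent Gaussian noise, with standard deviation $\ell^{-4}$ in
each real coordinate. This multiplies both characteristic functions by
$\exp(-\ell^{-8}|\xi|^2/2)$. By Fourier inversion, the two resulting densities differ
everywhere by at most $\ell^{O(n)}e^{-\ell^{12}/4}$. The Gaussian one has mass $1-o(1)$
on the cube $[-1,1]^{2n}$, whose volume is $4^n$. So the total variation distance is
$o(1)$, and the two noisy vectors can be coupled so as to be equal with probability
$1-o(1)$.

With probability $1-o(1)$ every coordinate of the noise is at most $\ell^{-3}$ in modulus.
Then $\Sigma-\beta\ll1/\ell$ at all points of the subdivision. By Lemma \ref{Lm} with
$k=10$, the probability that $\Sigma$ oscillates by more than $\ell^{-1/4}$ on one of the
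intervals is $\ll n\epsilon^{10}\ell^5=o(1)$. The same bound holds for $\beta$, by Doob's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $\tau=\log_2X$. The $X$ with $\tau\le b$ or $\tau\ge\ell-2b-1$ are covered by $O(b)$
of the ranges in Theorem \ref{T3}. With probability $1-o(1)$ we therefore have
$Q_m\le(\log\ell)^{1/3}$ for all these $X$ and all $H$, which is below the level in the
theorem. For the other $X$, note that $R_m(s,X,H)$ is an average of $R_m(s,x,\infty)$ over
$X\le x\le X^2$. So it suffices to treat $H=\infty$ and $b\le\tau\le\ell-2b$.

Let $X_1=\exp(e^{\ell-b})$. By Corollary \ref{C2} we may assume
$\mathscr R_m(t)\le\ell$, and then
\[
(\log X)^m|R_m(1/2+it,X_1,\infty)|\le e^{-mb}\ell\ll1/\ell .
\]
The remainders at $X$ and $X_1$ differ by a sum over $X<n\le X_1$. After multiplication by
$(\log X)^m$, the higher prime powers contribute $O(1/\ell)$ to this sum. For cubes and
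beyond this is trivial. For squares it follows by partial summation from $X>L^{100}$ and
the bound $\sum_{p\le z}p^{-2it}\log p\ll\sqrt z\,L^2$ $(z\le T)$, which holds on the
Riemann Hypothesis. Thus
\[
Q_m(1/2+it,X,\infty)=\Big|\int_\tau^{\ell-b}e^{-m(u-\tau)}d\Sigma(u)\Big|+O(1/\ell).
\]
By Lemma \ref{Lc} and integration by parts, with probability $1-o(1)$ this equals
$|Z(\tau)|+O(\ell^{-1/4})$ for all $b\le\tau\le\ell-2b$, where
\[
Z(\tau)=\int_\tau^\infty e^{-m(u-\tau)}d\beta(u).
\]

The real and imaginary parts of $2\sqrt m\,Z(u/2m)$ are independent stationary
Ornstein--Uhlenbeck processes $\xi_1(u)$, $\xi_2(u)$ with covariance $e^{-|u-u'|/2}$. For
such processes the two-dimensional Darling--Erd\H{o}s theorem (Horv\'ath \cite{Ho}) states
that, for each fixed $z$,
\[
\lim_{S\to\infty}\mathbb P\Big(\max_{0\le u\le S}\frac{\xi_1(u)^2+\xi_2(u)^2}2
\le\log S+\log_2S+z\Big)=\exp(-e^{-z}).
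\]
We apply this with $S=2m(\ell-3b)$, for which
\[
\log S+\log_2S=\log_3T+\log_4T+\log(2m)+o(1).
\]
The maximum of $|Z|$ is $O(\sqrt{\log\ell})$ with probability $1-o(1)$, so the error
$O(\ell^{-1/4})$ changes its square by $o(1)$. Since $(\xi_1^2+\xi_2^2)/2=2m|Z|^2$, the
theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis},
arXiv:2612.09198.
\bibitem{Bu} J. B\"uthe, \emph{An improved analytic method for calculating $\pi(x)$},
arXiv:1410.7008.
\bibitem{DE} D. A. Darling and P. Erd\H{o}s, \emph{A limit theorem for the maximum of
normalized sums of independent random variables}, Duke Math. J. \textbf{23} (1956).
\bibitem{Go} S. M. Gonek, \emph{An explicit formula of Landau and its applications to the
theory of the zeta-function}, Contemp. Math. \textbf{143} (1993).
\bibitem{GHK} S. M. Gonek, C. P. Hughes and J. P. Keating, \emph{A hybrid Euler--Hadamard
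product for the Riemann zeta function}, Duke Math. J. \textbf{136} (2007).
\bibitem{Ho} L. Horv\'ath, \emph{The maximum likelihood method for testing changes in the
parameters of normal observations}, Ann. Statist. \textbf{21} (1993).
\bibitem{Hu} R. A. Hunt, \emph{On the convergence of Fourier series}, in: Orthogonal
Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968.
\bibitem{In1} S. Inoue, \emph{On the logarithm of the Riemann zeta-function and its
iterated integrals}, arXiv:1909.03643.
\bibitem{In2} S. Inoue, \emph{Extreme values for iterated integrals of the logarithm of
the Riemann zeta-function}, arXiv:2009.04099.
\bibitem{IL} S. Inoue and J. Li, \emph{Joint value distribution of $L$-functions on the
critical line}, arXiv:2102.12724.
\bibitem{Lo} B. F. Logan, \emph{Bounds for the tails of sharp-cutoff filter kernels},
SIAM J. Math. Anal. \textbf{19} (1988).
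\bibitem{Mo} H. L. Montgomery, \emph{Maximal variants of the large sieve}, J. Fac. Sci.
Univ. Tokyo Sect. IA Math. \textbf{28} (1981).
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I.
Classical Theory}, Cambridge Univ. Press, 2007.
\bibitem{Mor} F. M\'oricz, \emph{Moment inequalities and the strong laws of large
numbers}, Z. Wahrsch. Verw. Gebiete \textbf{35} (1976).
\bibitem{Sc} A. C. Schaeffer, \emph{Entire functions and trigonometric polynomials}, Duke
Math. J. \textbf{20} (1953).
\bibitem{Se} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function},
Arch. Math. Naturvid. \textbf{48} (1946).
\bibitem{Va} L. Vassaux, \emph{Brownian behaviour of the Riemann zeta function around the
critical line}, arXiv:2505.07352.
\end{thebibliography}

\end{document}
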